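\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\toe}{\rightarrow^{\exists}}
\newcommand{\ip}{\rightsquigarrow}
\newcommand{\ipe}{\rightsquigarrow^{\exists}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Pst}{P_{\mathrm{stsim}}}
\newcommand{\SSA}{\mathit{SSA}}
\newcommand{\Basic}{\mathit{BasicSS}}
\newcommand{\Fast}{\mathit{FastSS}}
\newcommand{\Split}{\mathit{Split}}
\newcommand{\Prune}{\mathit{Prune}}
\newcommand{\Delete}{\mathit{Delete}}
\newcommand{\Signal}{\mathit{Signal}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\pos}{\mathbf{pos}}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Bottom}{Bottom}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Pred}{Pred}
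\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Open}{Open}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Inside}{In}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Lost}{Lost}
\DeclareMathOperator{\seen}{seen}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\Ready}{\mathrm{Ready}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\proofof}[1]{\bigskip\noindent\emph{Proof of #1.}}

\begin{document}

\title{Computing Stuttering Simulations\\ as Fast as Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Ranzato and Tapparo [2009] compute the stuttering simulation preorder of a
Kripke structure with $n$ states and $m$ transitions in $O(p^2(m+pe))$ time
and $O(np\log n)$ bits, where $p$ and $e$ are the numbers of states and
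transitions of the quotient. We give an algorithm that takes $O(pm)$ time and
$O(p^2\log p+n\log n)$ bits, the bounds that C\'ec\'e [2017] obtained for
ordinary simulation. A second implementation, in $O(np\log n)$ bits, takes
$O(m\log p+p(e+m_\tau))$ time, where $m_\tau$ counts the transitions between
distinct states with the same label. As a special case, the ordinary
simulation preorder is computed in $O(m\log p+pe)$ time.
\end{abstract}

\section{Introduction}

\paragraph{\textbf{The Problem.}}
Stuttering relations compare the states of a Kripke structure (KS) while
ignoring how many steps pass between two changes of label
\cite{bcg88,dnv95,gv90}. This paper is about \emph{divergence blind stuttering
simulation}. A state $t$ stuttering simulates an equally labeled state $s$
when each transition $s\to s'$ is matched by a path from $t$, possibly empty,
that runs through states simulating $s$ and ends in a state simulating $s'$.
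The largest such relation is a preorder, and its equivalence classes form a
partition $\Pst$. The problem is to compute $\Pst$ and the order between its
blocks.

We write $n$ and $m$ for the numbers of states and transitions, $p=|\Pst|$ for
the number of classes, and $e$ for the number of ordered pairs of classes
joined by a transition. Finally, $m_\tau$ is the number of transitions between
distinct states with the same label. Thus $e\le\min(m,p^2)$ and $m_\tau\le m$.

\paragraph{\textbf{State of the Art.}}
The closest earlier work is the algorithm $\SSA$ of Ranzato and
Tapparo~\cite{rt09}, which runs in $O(p^2(m+pe))$ time and $O(np\log n)$ bits.
Bulychev, Konnov and Zakharov~\cite{bkz07} treat stuttering simulation as a
game, at a cost of $O(m^2)$ time and space. We know of no later improvement of
these bounds.

The two neighboring problems are better understood. For stuttering
bisimulation, the $O(nm)$ time of Groote and Vaandrager~\cite{gv90} was reduced
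to $O(m\log n)$ by Groote, Jansen, Keiren and Wijs~\cite{gjkw17}. For ordinary
simulation, with $p$ now counting simulation classes, the $O(nm)$ time of
Henzinger, Henzinger and Kopke~\cite{hhk95} was reduced to $O(pm)$
in~\cite{rt07}. C\'ec\'e~\cite{cec17}, building on \cite{gpp03,gp08,ran14},
reached this time in $O(p^2\log p+n\log n)$ bits. For the simulation algorithm
of Markovski~\cite{mar11}, a time bound of $O(m+pn+p^3)$ is reported
in~\cite{ran14}. Each of these time bounds for simulation has a term of order at
least $pn$.

\paragraph{\textbf{Main Contributions.}}
We give a deterministic algorithm $\Fast$ for the stuttering simulation
preorder. Depending on how the partition is stored, it runs in
(Theorem~\ref{th-complexity})
\begin{itemize}
\item[(a)] $O(pm)$ time and $O(p^2\log p+n\log n)$ bits, or
\item[(b)] $O(m\log p+p(e+m_\tau))$ time and $O(np\log n)$ bits.
\end{itemize}
Bound (a) improves the time bound of $\SSA$ by a factor between $p$ and $p^2$,
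and it also improves the space bound. The time in (b) is always $O(pm)$, and
in it the label-changing transitions of the input cost only $O(\log p)$ each.
In particular, it gives $O(m\log p+pe)$ time for ordinary simulation
(Corollary~\ref{cor-sim}). This is never worse than $O(pm)$ and can be
polynomially better. Compared with Markovski's bound, it removes the term $pn$
and lowers $p^3$ to $pe$, at the price of a factor $\log p$ on $m$.

Like $\SSA$, the algorithm refines a partition of the states together with an
order on its blocks, and it uses the bottom states of~\cite{gv90}. The gain
comes from three points.
\begin{itemize}
\item[(1)] Label-changing transitions are examined only when they enter a
maximal successor block. We adapt this criterion from Ranzato's simulation
algorithm~\cite{ran14}; see also \cite{gpp03,cec17}. The splitter is then a
single block, so the ``smaller half'' technique of
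\cite{hop71,pt87,gjkw17} applies.
\item[(2)] That criterion fails for label-preserving transitions. We show that
for these it suffices to ask, for certain \emph{critical} pairs of blocks
$(X,T)$, whether all or none of the states of $T$ can reach $X$. Criticality is
detected on the blocks alone, and the answer does not depend on the current
order, so it stays valid when the order is pruned. This is the main new step.
It removes the counters per state and block that $\SSA$ keeps.
\item[(3)] The search for the next refinement is never restarted. It is driven
by cursors that move in one direction along lists of blocks and survive splits.
\end{itemize}
We also use one representative state per block, as in~\cite{cec17}, and we
propagate deletions backward, as in~\cite{hhk95}. All proofs are in
Appendix~\ref{app}.

\section{Background}

\paragraph{\textbf{Notation.}}
A KS $\cK=(\Sigma,\to,\ell)$ has a finite set of states, a transition relation
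and a labeling of the states. The block of a partition $P$ containing $s$ is
$P(s)$, and $P_\ell$ is the partition by labels. For $S,T\subseteq\Sigma$, let
$\pre(T)$ be the set of states with a transition into $T$, write $S\toe T$ when
$S\cap\pre(T)\neq\varnothing$, and put $\Bottom(S)=S\sm\pre(S)$. For disjoint
$S$ and $T$, $\pos(S,T)$ is the set of states that start a path ending in $T$
whose other states, at least one, all lie in $S$.

A transition $s\to t$ is \emph{inert} if $\ell(s)=\ell(t)$ and \emph{visible}
otherwise. We write $s\ip t$ when zero or more inert transitions lead from $s$
to $t$, and we put
\[
\anc(T)=\{s\in\Sigma\mid s\ip t\text{ for some }t\in T\}.
\]

The machine model is a RAM with words of $O(\log n)$ bits. The input consists of
$P_\ell$ and the lists of incoming and outgoing transitions of each state. As
in~\cite{rt09}, the transition lists are not counted in space bounds, and bounds
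are stated for inputs in which every state has a successor. This assumption is
used only through the inequalities $n\le m$ and $p\le e$. In bounds, $\log x$
means $\max(1,\log_2x)$.

\paragraph{\textbf{Stuttering Simulation.}}
A relation $R\subseteq\Sigma\times\Sigma$ is a \emph{stuttering simulation} if
$(s,t)\in R$ implies that $\ell(s)=\ell(t)$ and that for each $s\to s'$ there is
a path $t=t_0\to\dots\to t_k$, $k\ge0$, with $(s,t_i)\in R$ for all $i<k$ and
$(s',t_k)\in R$. There is a largest stuttering simulation, and it is a preorder
(see \cite[Section~2]{rt09}). We denote it by $\le$. A \emph{class} is a block
of $\Pst$. A set $U$ is \emph{upward closed} if $s\in U$ and $s\le t$ imply
$t\in U$.

We start with the preprocessing used in \cite{gv90,rt09}.

\begin{lemma}\label{l-collapse}
Let $\cK'$ arise from $\cK$ by merging each strongly connected component of the
graph of inert transitions into one state and deleting self-loops. Let $\pi$ be
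the merging map. Then $s\le t$ in $\cK$ iff $\pi(s)\le\pi(t)$ in $\cK'$.
\end{lemma}

This rewriting of the input takes $O(n+m)$ time and $O(n)$ further words, and it
can also move the inert transitions to the front of each list. It preserves $p$
and increases none of $n,m,e,m_\tau$; these letters keep their original values.
From now on \emph{there is no cycle of inert transitions}. Hence, if all states
of $S$ have the same label, each of them reaches $\Bottom(S)$ by an inert path
inside $S$.

\begin{lemma}\label{l-basic}
\begin{itemize}
\item[\rm(a)] If $s\ip t$ then $t\le s$.
\item[\rm(b)] If $x\le t$ then there is $t'$ such that $t\ip t'$, $x\le t'$,
and for each visible transition $x\to y$ there is a transition $t'\to z$ with
$y\le z$.
\end{itemize}
\end{lemma}

\section{Partition-Relation Pairs}

A partition-relation pair (PR) $\tuple{P,\tle}$ is a partition $P$ of $\Sigma$
with a relation $\tle$ on its blocks. We write $X\tl T$ for $X\tle T$ and
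$X\ne T$. The states still considered able to simulate those of $X$ form the set
$\mu(X)=\bigcup\{T\in P\mid X\tle T\}$.

We call a PR \emph{sound} if $\tle$ is a partial order and, for all states $s,t$,
\[
s\le t\ \Longrightarrow\ P(s)\tle P(t)\ \Longrightarrow\ \ell(s)=\ell(t).
\]
The PR $\tuple{P_\ell,\mathrm{id}}$ is sound. In a sound PR each block $X$ has a
label $\ell(X)$. We write $T\ipe D$ when there are equally labeled blocks
$T=T_0\toe\dots\toe T_k=D$ with $k\ge0$. The definition and
Lemma~\ref{l-basic}(a) give three facts about sound PRs.
\begin{itemize}
\item[(F1)] Every block is a union of classes, so $|P|\le p$.
\item[(F2)] $\mu(X)$ is upward closed, so $\anc(\mu(X))=\mu(X)$. If $X\tle Y$
then $\mu(Y)\subseteq\mu(X)$.
\item[(F3)] If $T\ipe D$ then $D\tle T$.
\end{itemize}

A subset $B_1$ of a block $B$ is \emph{safe} if $\varnothing\ne B_1\ne B$ and
if $s\in B_1$, $t\in B$ and $s\le t$ imply $t\in B_1$. The operation
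$\Split(B,B_1)$ replaces $B$ by the two \emph{halves} $B_0=B\sm B_1$ and $B_1$.
Both are related to the other blocks as $B$ was, and they are ordered by
$B_0\tl B_1$. The result is a partial order, and the only pairs of states that
cease to be related are those in $B_1\times B_0$. So splitting by a safe subset
preserves soundness.

Each block $X$ has a \emph{representative} $\rep(X)\in\Bottom(X)$. In a split,
the half containing $\rep(B)$ keeps it, since it is still a bottom state. The
other half takes any of its own bottom states.

\section{Refiners}

In this section $\tuple{P,\tle}$ is a sound PR. We describe two sources of safe
subsets.

\subsection{Visible Refiners}

A pair $(T,Z)$ of differently labeled blocks is a \emph{visible refiner} if $Z$
is $\tle$-maximal in $\{Z'\in P\mid T\toe Z'\}$ and
$\Bottom(T)\not\subseteq\pre(Z)$. The PR is \emph{stable} if it has no visible
refiner.

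\begin{lemma}\label{l-vis}
\begin{itemize}
\item[\rm(a)] If $(T,Z)$ is a visible refiner then $\pos(T,Z)$ is a safe subset
of $T$.
\item[\rm(b)] If the PR is stable, $\ell(T)\ne\ell(Y)$ and $T\toe\mu(Y)$, then
$\Bottom(T)\subseteq\pre(\mu(Y))$.
\end{itemize}
\end{lemma}

The next relation says that $D$ can answer the visible transitions of $X$
without first moving to another block:
\[
X\sqsubseteq D\quad\text{iff}\quad X\tle D\text{ and }D\toe\mu(P(y))
\text{ for each visible }\rep(X)\to y .
\]
We write $X\sqsubset D$ when moreover $X\ne D$.

\begin{lemma}\label{l-direct}
Let the PR be stable.
\begin{itemize}
\item[\rm(a)] $X\sqsubseteq D$ iff $X\tle D$ and, for each block $Y$ with
$\ell(Y)\ne\ell(X)$, $X\toe\mu(Y)$ implies $D\toe\mu(Y)$. In particular,
$\sqsubseteq$ is a partial order.
\item[\rm(b)] If $s\in\anc(X)$ and $s\le t$ then $t\in\anc(D)$ for some block
$D\sqsupseteq X$.
\end{itemize}
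\end{lemma}

\subsection{Inert Refiners}

Maximal inert successors cannot serve as splitters. For example, let
$t_1,t_2,d_1,d_2,v$ share a label, and let $f_0,f_1,f_2$ have three other
labels. Take the transition $v\to f_0$ and, for $i=1,2$,
\[
d_i\to v,\qquad d_i\to f_i,\qquad t_i\to d_i,\qquad t_i\to f_1,\qquad t_i\to f_2 .
\]
Then $t_1$ and $t_2$ are equivalent, although their only inert successors $d_1$
and $d_2$ are incomparable. What matters is that both reach $v$, whose visible
transition neither can answer directly.

In general, for a stable PR, Lemma~\ref{l-direct}(b) shows that every state
simulating a state of $X$ lies in
\[
S(X)=\bigcup\{\anc(D)\mid D\in P,\ X\sqsubseteq D\}\ \subseteq\ \mu(X).
\]
We want all the sets $S(X)$ to be unions of blocks, without maintaining them
state by state. Call a pair $(X,T)$ of equally labeled blocks \emph{critical} if
\[
\text{there is no block }D\text{ with }T\ipe D\text{ and }X\sqsubset D .
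\]
A critical pair is an \emph{inert refiner} if
$\varnothing\ne T\cap\anc(X)\ne T$. In the final PR of the example, with
$T=\{t_1,t_2\}$, the pair $(\{v\},T)$ is critical and the pairs $(\{d_i\},T)$
are not. The next lemma shows that only critical pairs need to be inspected.

\begin{lemma}\label{l-inert}
Let the PR be stable.
\begin{itemize}
\item[\rm(a)] If $(X,T)$ is an inert refiner then $T\cap\anc(X)$ is a safe subset
of $T$.
\item[\rm(b)] If there is no inert refiner then, for every block $X$, the set
$S(X)$ is the union of the blocks $T$ such that $T\ipe D$ for some
$D\sqsupseteq X$.
\end{itemize}
\end{lemma}

\section{Basic Algorithm}

When no refiner is left, the order is pruned. Let
\[
\Bad=\{(D,T)\mid D\tle T,\ (D,T)\text{ is critical},\ T\cap\anc(D)=\varnothing\}.
\]
The operation $\Prune()$ removes from $\tle$ every pair $(X,T)$ such that
$X\ipe D$ for some $(D,T)\in\Bad$.

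\begin{theorem}\label{th-prune}
Let $\tuple{P,\tle}$ be a sound PR with no visible and no inert refiner.
\begin{itemize}
\item[\rm(a)] The PR produced by $\Prune()$ is sound.
\item[\rm(b)] If $\Bad=\varnothing$ then $P=\Pst$, and $s\le t$ iff
$P(s)\tle P(t)$.
\end{itemize}
\end{theorem}

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{l}
$\Basic(P_\ell)$ \{\\
\quad $\tuple{P,\tle}:=\tuple{P_\ell,\mathrm{id}}$;\\
\quad \textbf{loop}\\
\qquad \textbf{if} there is a visible refiner $(T,Z)$ \textbf{then}
$\Split(T,\pos(T,Z))$;\\
\qquad \textbf{else if} there is an inert refiner $(X,T)$ \textbf{then}
$\Split(T,T\cap\anc(X))$;\\
\qquad \textbf{else if} $\Bad\ne\varnothing$ \textbf{then} $\Prune()$;\\
\qquad \textbf{else return} $\tuple{P,\tle}$;\\
\}
\end{tabular}}
\caption{The basic algorithm.}\label{fig-basic}
\end{figure}

Figure~\ref{fig-basic} combines the three operations.

\begin{theorem}[Correctness]\label{th-correct}
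Every run of $\Basic$ keeps the PR sound and terminates. Its output satisfies
$P=\Pst$, and $s\le t$ iff $P(s)\tle P(t)$.
\end{theorem}

By (F1), a run makes fewer than $p$ splits, and fewer than $2p$ different blocks
appear in it. We can therefore afford $O(p+e+m_\tau)$ time for each split and
for each block.

\section{Implementation}

\subsection{Data Structures}

Matrices indexed by blocks grow by doubling, at a total cost of $O(p^2)$.

\paragraph{\textbf{The partition.}}
Let $\Sigma_\tau$ be the set of states incident to an inert transition, so that
$|\Sigma_\tau|\le2m_\tau$. A \emph{partition structure} stores $P$, the
representatives, and a list of $T\cap\Sigma_\tau$ for each block $T$. In
constant time it returns $P(s)$ and $|T|$ and decides
\begin{equation}\label{eq-tests}
T\toe Z,\qquad \rep(T)\in\pre(Z),\qquad \Bottom(T)\subseteq\pre(Z).
\end{equation}
It splits a block $T$ when given either a visible refiner $(T,Z)$ or a list of a
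safe subset contained in $T\cap\Sigma_\tau$. This is the only component in which
our two implementations differ.

\begin{lemma}\label{l-part}
A partition structure can be built and maintained through a whole run
\begin{itemize}
\item[\rm(a)] in $O(p(n+m))$ time and $O(n+p^2)$ words, or
\item[\rm(b)] in $O((n+m)\log p+p(p+m_\tau))$ time and $O(np)$ words.
\end{itemize}
\end{lemma}

\paragraph{\textbf{Cursors.}}
The blocks are kept in a list, initially in any order. A split replaces $B$ by
$B_0$ followed by $B_1$. Hence $X\tl T$ always implies that $X$ precedes $T$.
The list $\Succ(T)$ holds, in this order, the blocks $Z$ such that $Z=T$ or
$T\toe Z$. The list $\Pred(Z)$ holds the blocks $T$ with $Z\in\Succ(T)$.

A \emph{watched set} $F$ is a set of blocks that, once created, changes in only
two ways: a block is removed from it, or a block that is split is replaced by
both halves. For each block $T$, the \emph{cursors} $\first(T,F)$ and
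$\last(T,F)$ give the first and the last element of $\Succ(T)$ that lies in $F$.
They are $\bot$ if there is none.

\begin{lemma}\label{l-cursor}
The lists $\Succ$ and $\Pred$ can be maintained in $O(p)$ time per split. In
addition, each watched set, with its cursors, takes $O(p)$ words and $O(p+e)$
time in total over its lifetime.
\end{lemma}

\paragraph{\textbf{The order and the critical pairs.}}
For each block $X$ we keep the following data.
\begin{itemize}
\item[(i)] The watched set $\Up(X)=\{T\mid X\tle T\}$, which stores the order.
For $\ell(T)\ne\ell(X)$ we have $T\toe\mu(X)$ iff $\last(T,\Up(X))\ne\bot$.
\item[(ii)] For each $T$ with $\ell(T)=\ell(X)$, a bit $\Fail(X,T)$. It is true
iff there is a visible $\rep(X)\to y$ such that $T$ has no transition into
$\mu(P(y))$. Thus $X\sqsubset T$ is decided in constant time.
\item[(iii)] A watched set $\Open(X)$. When $X$ is created, it contains all
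blocks with label $\ell(X)$. A pair $(X,T)$ of equally labeled blocks with
$T\notin\Open(X)$ is \emph{closed}, and it carries a bit $\Inside(X,T)$.
\end{itemize}
Closed pairs will satisfy the following invariant.
\begin{itemize}
\item[(J)] If $(X,T)$ is closed then $X\not\sqsubset T$ and
$\Succ(T)\cap\Open(X)=\varnothing$. Moreover, $T\subseteq\anc(X)$ if
$\Inside(X,T)$ is true, and $T\cap\anc(X)=\varnothing$ otherwise.
\end{itemize}

\subsection{Finding Refiners}

The algorithm $\Fast$ in Figure~\ref{fig-fast} is driven by three work lists:
\begin{align*}
\Vis&=\{(T,Z)\mid \ell(T)\ne\ell(Z),\ \last(T,\Up(Z))=Z,\
\Bottom(T)\not\subseteq\pre(Z)\},\\
\Ready&=\{(X,T)\mid \first(T,\Open(X))=T,\ X\not\sqsubset T\},\\
\Out&=\{(X,T)\mid X\tle T,\ (X,T)\text{ is closed},\ \Inside(X,T)\text{ is false}\}.
\end{align*}
They are doubly linked, and a matrix locates each pair in them. Membership of a
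pair depends on a constant number of entries indexed by its two blocks. It is
re-evaluated whenever one of these entries is written, which costs only a
constant factor.

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{r@{\quad}l}
 & $\Fast(P_\ell)$ \{\\
1 & \quad build the data structures for $\tuple{P_\ell,\mathrm{id}}$;\\
2 & \quad \textbf{loop}\\
3 & \qquad \textbf{if} there is $(T,Z)\in\Vis$ \textbf{then} $\Split(T,\pos(T,Z))$;\\
4 & \qquad \textbf{else if} there is $(X,T)\in\Ready$ \textbf{then}\\
5 & \qquad\quad $A:=T\cap\anc(X)$;\\
6 & \qquad\quad \textbf{if} $\varnothing\ne A\ne T$ \textbf{then} $\Split(T,A)$;\\
7 & \qquad\quad \textbf{else} \{ $\Inside(X,T):=(A=T)$; remove $T$ from $\Open(X)$; \}\\
8 & \qquad \textbf{else if} $\Out\ne\varnothing$ \textbf{then} $\Prune()$;\\
9 & \qquad \textbf{else return} $\tuple{P,\tle}$;\\
 & \}\\[4pt]
 & $\Prune()$ \{\\
10 & \quad $Q:=$ a copy of $\Out$; \textbf{forall} $(D,T)\in Q$ \textbf{do} $\Delete(D,T)$;\\
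11 & \quad \textbf{while} $Q\ne\varnothing$ \textbf{do}\\
12 & \qquad take a pair $(D,T)$ out of $Q$;\\
13 & \qquad \textbf{forall} $X\in\Pred(D)$ with $\ell(X)=\ell(D)$ and $X\tle T$ \textbf{do}\\
14 & \qquad\quad \{ $\Delete(X,T)$; add $(X,T)$ to $Q$; \}\\
 & \}\\[4pt]
 & $\Delete(Y,Z)$ \{\\
15 & \quad remove $Z$ from $\Up(Y)$;\\
16 & \quad \textbf{forall} $T$ whose cursor $\last(T,\Up(Y))$ has just become $\bot$ \textbf{do}\\
17 & \qquad \textbf{if} $\ell(T)\ne\ell(Y)$ \textbf{then} $\Signal(T,Y)$;\\
 & \}\\[4pt]
 & $\Signal(T,Y)$ \{\\
18 & \quad \textbf{forall} $X\in\Pred(Y)$ with $\ell(X)=\ell(T)$ and $\rep(X)\in\pre(Y)$ \textbf{do}\\
19 & \qquad $\Fail(X,T):=\mathbf{true}$;\\
 & \}
\end{tabular}}
\caption{The algorithm $\Fast$.}\label{fig-fast}
\end{figure}

Line~5 is a local computation. If $T=X$ then $A=T$, and this set is not listed.
Otherwise, consider an inert successor block $D\ne T$ of $T$. It precedes $T$
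by (F3), so $(X,D)$ is closed because $\first(T,\Open(X))=T$. By (J), the set
$A$ is therefore found by a backward search inside $T$. The search starts from
the states that have an inert transition into such a block $D$ with
$\Inside(X,D)$ true. It touches only $T\cap\Sigma_\tau$ and the inert
transitions incident to $T$, and $A\subseteq\Sigma_\tau$.

\subsection{Splitting}\label{sec-split}

A call $\Split(B,B_1)$ proceeds as follows.
\begin{itemize}
\item[(1)] Split $B$ in the partition structure. Update $\Succ$, $\Pred$ and the
watched sets. For each $X$, both halves inherit the bits $\Fail(X,B)$ and
$\Inside(X,B)$.
\item[(2)] Create $\Up(B_0)$ and $\Up(B_1)$ as copies of $\Up(B)$, which now
contains both halves. Create $\Open(B_0)$ and $\Open(B_1)$ afresh. Discard
$\Up(B)$ and $\Open(B)$.
\item[(3)] Give the row $\Fail(B,\cdot)$ to the half that contains $\rep(B)$.
Compute the row of the other half from its definition.
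\item[(4)] For each $Y$ with $\ell(Y)\ne\ell(B)$, if exactly one half $B_i$ has
no transition into $\mu(Y)$, call $\Signal(B_i,Y)$.
\item[(5)] Call $\Delete(B_1,B_0)$. Update the work lists for the $O(p)$ pairs
that involve $B$ or one of its halves.
\end{itemize}

\begin{lemma}\label{l-impl}
At the start of every iteration of $\Fast$, the bits $\Fail$ are correct and
{\rm(J)} holds. Every iteration either executes line~7, which leaves the PR
unchanged, or performs an iteration of $\Basic$.
\end{lemma}

\subsection{Complexity}

\begin{theorem}[Complexity]\label{th-complexity}
$\Fast$ computes $\Pst$ and the stuttering simulation preorder. With the two
partition structures of Lemma~\ref{l-part}, it runs respectively in
\begin{itemize}
\item[\rm(a)] $O(pm)$ time and $O(p^2\log p+n\log n)$ bits;
\item[\rm(b)] $O(m\log p+p(e+m_\tau))$ time and $O(np\log n)$ bits.
\end{itemize}
\end{theorem}

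\subsection{Adapting $\Fast$ to Ordinary Simulation}

An ordinary simulation is defined like a stuttering simulation, except that the
matching path must have length $k=1$.

\begin{corollary}\label{cor-sim}
The simulation preorder of a KS can be computed in $O(m\log p+pe)$ time and
$O(np\log n)$ bits, where $p$ and $e$ now refer to the quotient by simulation
equivalence.
\end{corollary}

The following family shows that the gain over $O(pm)$ can be polynomial, even
after minimization by bisimulation. Take states $f_1,\dots,f_k$ with distinct
labels and self-loops. Take $u_*,u_1,\dots,u_k$ with one new label, and
transitions $u_i\to f_i$ and $u_*\to f_i$ for all $i$. For each three-element set
$I\subseteq\{1,\dots,k\}$ take a state $s_I$, all with one further label, with
transitions to $u_*$ and to each $u_i$, $i\in I$. No two states are bisimilar,
but all the $s_I$ are simulation equivalent, with or without stuttering. So
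$n,m=\Theta(k^3)$, $p,e=\Theta(k)$ and $m_\tau=0$. Theorem~\ref{th-complexity}(b)
and Corollary~\ref{cor-sim} give $O(k^3\log k)$ time. By contrast, $pn$ and $pm$
are $\Theta(k^4)$, and the bound for $\SSA$ is $\Theta(k^5)$.

\section{Conclusion}

The stuttering simulation preorder can be computed within the time and space
bounds of C\'ec\'e's algorithm for ordinary simulation. With the space allowed
to $\SSA$, the factor $p$ in the running time can be confined to the quotient
and to the inert transitions. We claim no lower bound. In particular, we leave
open whether the term $pm_\tau$ can be avoided, and whether the time of
Theorem~\ref{th-complexity}(b) can be reached in the space of
Theorem~\ref{th-complexity}(a).

\begin{thebibliography}{99}

\bibitem{ahu74}
A.V.~Aho, J.E.~Hopcroft and J.D.~Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{bcg88}
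M.C.~Browne, E.M.~Clarke and O.~Grumberg.
Characterizing finite Kripke structures in propositional temporal logic.
\emph{Theor.\ Comput.\ Sci.} 59, 1988.

\bibitem{bkz07}
P.E.~Bulychev, I.V.~Konnov and V.A.~Zakharov.
Computing (bi)simulation relations preserving $\mathrm{CTL}^*_{-X}$ for ordinary
and fair Kripke structures. \emph{Proc.\ ISP RAS} 12, 2007.

\bibitem{cec17}
G.~C\'ec\'e.
Foundation for a series of efficient simulation algorithms.
In \emph{Proc.\ LICS}, 2017. arXiv:1709.01826.

\bibitem{dnv95}
R.~De~Nicola and F.~Vaandrager.
Three logics for branching bisimulation. \emph{J.~ACM} 42(2), 1995.

\bibitem{gpp03}
R.~Gentilini, C.~Piazza and A.~Policriti.
From bisimulation to simulation: coarsest partition problems.
\emph{J.~Autom.\ Reasoning} 31(1), 2003.

\bibitem{gp08}
R.~van~Glabbeek and B.~Ploeger.
Correcting a space-efficient simulation algorithm. In \emph{Proc.\ CAV}, 2008.

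\bibitem{gjkw17}
J.F.~Groote, D.N.~Jansen, J.J.A.~Keiren and A.~Wijs.
An $O(m\log n)$ algorithm for computing stuttering equivalence and branching
bisimulation. \emph{ACM Trans.\ Comput.\ Logic} 18(2), 2017.

\bibitem{gv90}
J.F.~Groote and F.~Vaandrager.
An efficient algorithm for branching bisimulation and stuttering equivalence.
In \emph{Proc.\ ICALP}, 1990.

\bibitem{hhk95}
M.R.~Henzinger, T.A.~Henzinger and P.W.~Kopke.
Computing simulations on finite and infinite graphs. In \emph{Proc.\ FOCS}, 1995.

\bibitem{hop71}
J.E.~Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}. Academic Press, 1971.

\bibitem{mar11}
J.~Markovski.
Saving time in a space-efficient simulation algorithm.
In \emph{Proc.\ 11th Int.\ Conf.\ on Quality Software}, 2011.

\bibitem{pt87}
R.~Paige and R.E.~Tarjan.
Three partition refinement algorithms. \emph{SIAM J.~Comput.} 16(6), 1987.

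\bibitem{ran14}
F.~Ranzato.
An efficient simulation algorithm on Kripke structures.
\emph{Acta Informatica} 51, 2014. arXiv:1212.1089.

\bibitem{rt07}
F.~Ranzato and F.~Tapparo.
A new efficient simulation equivalence algorithm. In \emph{Proc.\ LICS}, 2007.

\bibitem{rt09}
F.~Ranzato and F.~Tapparo.
Computing stuttering simulations. In \emph{Proc.\ CONCUR}, 2009. arXiv:0904.1488.

\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\noindent\emph{Proof of Lemma~\ref{l-collapse}.}
Work in the disjoint union of $\cK$ and $\cK'$. No transition joins the two
parts, so the preorder of the union restricts to the preorder of each part. By
transitivity, it suffices to show that $s$ and $\pi(s)$ are equivalent.

The relation $\{(s,\pi(s))\mid s\in\Sigma\}$ is a stuttering simulation: a
transition $s\to s'$ is matched by the empty path if $\pi(s)=\pi(s')$, and by
$\pi(s)\to\pi(s')$ otherwise. So is its inverse. Indeed, a transition leaving
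$\pi(s)$ is the image of some $u\to u'$ with $\pi(u)=\pi(s)$, and $s$ matches it
by moving to $u$ inside its component and then to $u'$. \qed

\proofof{Lemma~\ref{l-basic}}
(a) The relation $\{(t,s)\mid s\ip t\}$ is a stuttering simulation, since
$t\to t'$ is matched by the path $s\ip t\to t'$.

(b) The states of $U=\{u\mid x\le u\}$ have the same label, so $t\ip t'$ for some
$t'\in\Bottom(U)$. Let a visible transition $x\to y$ be matched by
$t'=t_0\to\dots\to t_k$. We have $k\ne0$ because $\ell(y)\ne\ell(t')$. If
$k\ge2$ then $t_1\in U$, contrary to the choice of $t'$. So $k=1$, and we take
$z=t_1$. \qed

\proofof{Lemma~\ref{l-vis}}
(a) The set $\pos(T,Z)$ is nonempty because $T\toe Z$. It omits the bottom states
of $T$ outside $\pre(Z)$, so it differs from $T$. Let $s\in\pos(T,Z)$, $t\in T$
and $s\le t$. Choose $s\ip x\to z$ with $x\in T$ and $z\in Z$. Then
$x\le s\le t$, and Lemma~\ref{l-basic}(b) gives a path $t\ip t'\to z'$ with
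$x\le t'$ and $z\le z'$. Each state $u$ on the path $t\ip t'$ satisfies
$x\le t'\le u\le t$. Hence $T\tle P(u)\tle T$, that is, $u\in T$. So
$T\toe P(z')$ and $Z\tle P(z')$, and the maximality of $Z$ gives $z'\in Z$.
Therefore $t\in\pos(T,Z)$.

(b) Let $Z$ be maximal among the blocks with $Y\tle Z$ and $T\toe Z$. By
transitivity, $Z$ is maximal among all successor blocks of $T$. Stability gives
$\Bottom(T)\subseteq\pre(Z)\subseteq\pre(\mu(Y))$. \qed

\proofof{Lemma~\ref{l-direct}}
(a) Let $X\sqsubseteq D$, $\ell(Y)\ne\ell(X)$ and $X\toe\mu(Y)$. By
Lemma~\ref{l-vis}(b), $\rep(X)\to y$ for some $y\in\mu(Y)$. So $D$ has a
transition into $\mu(P(y))\subseteq\mu(Y)$. For the converse, given a visible
$\rep(X)\to y$, take $Y=P(y)$. The condition just obtained is reflexive and
transitive, and it is antisymmetric because $\tle$ is.

(b) Choose $x\in\Bottom(X)$ with $s\ip x$. Then $x\le t$. Let $t'$ be given by
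Lemma~\ref{l-basic}(b), and put $D=P(t')$. Then $t\in\anc(D)$ and $X\tle D$.
Suppose that $\ell(Y)\ne\ell(X)$ and $X\toe\mu(Y)$. By Lemma~\ref{l-vis}(b),
$x\to y$ for some $y\in\mu(Y)$. So $t'\to z$ with $y\le z$, and $z\in\mu(Y)$ by
(F2). By part (a), $X\sqsubseteq D$. \qed

\proofof{Lemma~\ref{l-inert}}
(a) Let $s\in T\cap\anc(X)$, $t\in T$ and $s\le t$. By Lemma~\ref{l-direct}(b),
$t\in\anc(D)$ for some $D\sqsupseteq X$. Then $T\ipe D$, so $D=X$ because
$(X,T)$ is critical.

(b) If $s\in S(X)$ then clearly $P(s)\ipe D$ for some $D\sqsupseteq X$.
Conversely, suppose that the set $\{D\mid X\sqsubseteq D,\ T\ipe D\}$ is
nonempty, and let $D$ be a $\sqsubseteq$-maximal element of it. Fix equally
labeled blocks $T=T_0\toe\dots\toe T_k=D$.

Every pair $(D,T_i)$ is critical. Otherwise $T_i\ipe D'$ for some
$D'\sqsupset D$. Then $T\ipe D'$, and $X\sqsubseteq D'$ by
Lemma~\ref{l-direct}(a), which contradicts the choice of $D$. As there is no
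inert refiner, each $T_i$ is thus contained in $\anc(D)$ or disjoint from it.

Now $T_k\subseteq\anc(D)$. If $T_{i+1}\subseteq\anc(D)$ then $T_i$ meets
$\anc(D)$, and so is contained in it. Hence
$T\subseteq\anc(D)\subseteq S(X)$. \qed

\proofof{Theorem~\ref{th-prune}}
All notation refers to the PR before pruning. By Lemma~\ref{l-inert}(b), each
$S(W)$ is a union of blocks. By Lemma~\ref{l-direct}, it is upward closed, and
$W\sqsubseteq D$ implies $S(D)\subseteq S(W)$. We first check that
\begin{equation}\label{eq-bad}
\Bad=\{(D,T)\mid D\tle T,\ T\not\subseteq S(D)\}.
\end{equation}
Let $D\tle T$. If $(D,T)$ is not critical then $T\subseteq S(D)$ by
Lemma~\ref{l-inert}(b), and the pair is in neither set. If it is critical then
$T\cap S(D)=T\cap\anc(D)$. This set is empty or equal to $T$, so the two
conditions agree.

(a) Let $\tle'$ be the pruned relation. We claim that
\begin{equation}\label{eq-new}
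X\tle' T\quad\text{iff}\quad
\text{for all }W\in P,\ X\subseteq S(W)\text{ implies }T\subseteq S(W).
\end{equation}
Let $X\tle'T$ and $X\subseteq S(W)$. Then $X\ipe D$ for some $D\sqsupseteq W$,
and $D\tle X\tle T$ by (F3). As $(X,T)$ was not removed, $(D,T)\notin\Bad$. By
\eqref{eq-bad}, $T\subseteq S(D)\subseteq S(W)$.

Conversely, assume the right-hand side. Taking $W=X$ gives
$T\subseteq S(X)\subseteq\mu(X)$, so $X\tle T$. If $X\ipe D$ then
$X\subseteq S(D)$ by Lemma~\ref{l-inert}(b). Hence $T\subseteq S(D)$ and
$(D,T)\notin\Bad$. So $(X,T)$ is not removed, and \eqref{eq-new} is proved.

By \eqref{eq-new}, $\tle'$ is reflexive and transitive. Being contained in
$\tle$, it is antisymmetric and relates only equally labeled blocks. Finally, the
sets $S(W)$ are upward closed unions of blocks, so \eqref{eq-new} shows that
$s\le t$ implies $P(s)\tle'P(t)$.

(b) By \eqref{eq-bad}, $S(X)=\mu(X)$ for all $X$. We show that
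$R=\{(s,t)\mid P(s)\tle P(t)\}$ is a stuttering simulation. Related states have
the same label. Let $(s,t)\in R$ and $s\to s'$, and put $X=P(s)$ and $Y=P(s')$.
If the transition is inert then $Y\tle X\tle P(t)$, and the empty path matches it.

Suppose it is visible. As $t\in S(X)$, there are $D\sqsupseteq X$ and
$b\in\Bottom(D)$ with $t\ip b$. This path lies in $\anc(D)\subseteq\mu(X)$. Since
$X\toe\mu(Y)$, Lemma~\ref{l-direct}(a) gives $D\toe\mu(Y)$. By
Lemma~\ref{l-vis}(b), $b\to z$ for some $z\in\mu(Y)$. The path $t\ip b\to z$
matches $s\to s'$.

Thus $R$ is contained in $\le$, and soundness gives equality. Since $\tle$ is a
partial order, $P=\Pst$. \qed

\proofof{Theorem~\ref{th-correct}}
Soundness is preserved by Lemma~\ref{l-vis}(a), Lemma~\ref{l-inert}(a) and
Theorem~\ref{th-prune}(a). Each split and each pruning strictly shrinks the finite
relation $\{(s,t)\mid P(s)\tle P(t)\}$, so the run terminates.
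Theorem~\ref{th-prune}(b) applies to its output. \qed

\proofof{Lemma~\ref{l-part}}
In both versions, the lists $T\cap\Sigma_\tau$ of the two halves are built in
$O(1+m_\tau)$ time. The same time suffices to find a new representative, by
following inert transitions inside its block.

\medskip\noindent
(a) Store the tests \eqref{eq-tests} in three Boolean matrices. The set
$\pos(T,Z)$ and the bottom states of all blocks are found in $O(n+m)$ time. So
are the row and the column of a given block $B$ in each matrix. For the column,
mark $\pre(B)$ and scan the states. For the row, scan the transitions leaving the
states of $B$, and count for each block $Z$ the bottom states of $B$ that have a
transition into $Z$. This is done once for each of the fewer than $2p$ blocks.

\medskip\noindent
(b) \textbf{Data.}
The \emph{weight} of a state is one plus the number of its incident transitions,
and weights of sets are sums. Blocks have \emph{names}. In a split, the heavier
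half keeps the name and the lighter half gets a fresh one, with ties broken
arbitrarily. So the set of states with a given name never grows after the split
that creates the name. For each name we store a doubly linked list of its states,
its size, its weight and its number of bottom states. Bottom states are flagged.
For states $s$ and names $T,Z$ we also store:
\begin{itemize}
\item[--] the numbers $N(s,Z)$ and $E(T,Z)$ of transitions into $Z$ from $s$ and
from $T$;
\item[--] a doubly linked list $\Hit(T,Z)$ of the flagged states $s\in T$ with
$N(s,Z)>0$, and its length (the cell of $s$ is stored with $N(s,Z)$);
\item[--] a list $\Lost(T,Z)$, initially empty, and a bit $\seen(T,Z)$, initially
false.
\end{itemize}
These data decide \eqref{eq-tests} in constant time. Each column $N(\cdot,Z)$ is
an array of $O(n)$ words, which is initialized in constant time by the standard
device of \cite[Exercise~2.12]{ahu74}. Building everything for $P_\ell$ takes
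$O(n+m+p^2)$ time.

Whenever $N(s,Z)$ drops to zero for a state $s\notin\Sigma_\tau$, we append $s$
to $\Lost(P(s),Z)$. Since no state joins an old name, this preserves the
following invariant.
\begin{itemize}
\item[(L)] If $\seen(T,Z)$ is true then $\Lost(T,Z)$ contains every
$s\in T\sm\Sigma_\tau$ with $N(s,Z)=0$.
\end{itemize}
The list may also contain states that have left $T$. Each counter drops to zero
at most once, so all the data fit in $O(np)$ words.

\medskip\noindent
\textbf{Listing one half.}
If the safe subset is given as a list, it has at most $2m_\tau$ states and
nothing is needed. Otherwise we are given a visible refiner $(T,Z)$. Put
$T_1=\pos(T,Z)$ and $T_0=T\sm T_1$. We list the half with fewer states.

A backward search inside $T$, from the states $s\in T\cap\Sigma_\tau$ with
$N(s,Z)>0$, finds $T_1\cap\Sigma_\tau$ and $T_0\cap\Sigma_\tau$ in
$O(1+m_\tau)$ time. A bottom state of $T$ is in $T_1$ iff it is in $\Hit(T,Z)$.
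The other states of $T$, at most $m_\tau$ in number, are in $\Sigma_\tau$. So we
now know $|T_1|$, and $|T_1|\le|\Hit(T,Z)|+m_\tau$.

If $|T_1|\le|T_0|$, we list $T_1$ in $O(|T_1|+m_\tau)$ time. Otherwise we list
$T_0$, for which we still need
\[
T_0\sm\Sigma_\tau=\{s\in T\sm\Sigma_\tau\mid N(s,Z)=0\}.
\]
If $\seen(T,Z)$ is true, we obtain this set by filtering $\Lost(T,Z)$. If not, we
make a \emph{full scan} of $T$, where $|T|<2|T_1|\le2|\Hit(T,Z)|+2m_\tau$.

After the split, if $T_1$ has kept the name $T$, we set $\seen(T,Z)$ and empty
$\Lost(T,Z)$. This respects (L), because each state of $T_1\sm\Sigma_\tau$ has a
transition into $Z$. If $T_0$ has kept the name, then $E(T,Z)=0$ from now on, and
this pair of names is never a refiner again. In both cases, each entry of a list
$\Lost$ is filtered at most once, and each pair of names causes at most one full
scan. Up to $O(m_\tau)$ per split, filtering and full scans are therefore paid
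for by the earlier insertions into $\Lost(T,Z)$ and $\Hit(T,Z)$.

\medskip\noindent
\textbf{Updating.}
Let $w$ be the weight of the lighter half. The listed half has at most
$\max(w,2m_\tau)$ states. We compute its weight. If it is the heavier half, we
scan $T$ to list the other one, in $O(w+m_\tau)$ time. We then move the states of
the lighter half to the fresh name, one at a time. Each incident transition
causes a constant number of changes to $N$, $E$, $\Hit$ and $\Lost$. Together
with the new matrix rows and columns, this takes $O(w+p)$ time.

Finally, we find the new bottom states in $O(1+m_\tau)$ time. We flag each of them
and insert it into its lists $\Hit$ in $O(p)$ time. Such a state is in
$\Sigma_\tau$ and remains a bottom state, so these insertions cost $O(pm_\tau)$
in total.

It remains to sum the weights $w$. We claim that a block of weight $W$ made of $q$
classes contributes, with its descendants, at most $W\log_2q$. This is clear if
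it is never split. Otherwise let its halves have weights $W',W''$ and
$q'\le q''$ classes. By induction the contribution is at most
\[
W'+W'\log_2q'+W''\log_2q''=W'\log_2(2q')+W''\log_2q''\le W\log_2q .
\]
The total weight is at most $n+2m$, and there are fewer than $p$ splits. The bound
follows. \qed

\proofof{Lemma~\ref{l-cursor}}
We keep two doubly linked copies of each list $\Succ(T)$: one in list order for
the cursors $\first$, and one in reverse order for the cursors $\last$. The two
are symmetric, so we treat $\first$. The entry of $Z$ in $\Succ(T)$ is the
\emph{cell} $(T,Z)$. Matrices locate these cells and those of the lists $\Pred$.
A watched set $F$ is a bit vector, and a cursor is a pointer to a cell. To
\emph{advance} a cursor is to move it forward until it rests on a block of $F$ or
becomes $\bot$.

When $F$ is created, its cursors start at the heads of the lists and are advanced.
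When $Z$ is removed from $F$, we advance the cursor of each $T\in\Pred(Z)$.

Now let $B$ be split. For $T\ne B$, a cell $(T,B)$ is replaced by cells for those
halves into which $T$ has a transition. We \emph{reuse the old cell for the
earlier of them}. Both halves inherit the membership of $B$ in every watched set.
So all cursors of $T$ remain correct without being visited.

The lists of $B_0$ and $B_1$ are built by scanning $P$, and the lists $\Pred$ are
updated, in $O(p)$ time. In the same time we merge each new list $\Succ(B_i)$ with
the old list $\Succ(B)$. This finds, for each old cell $(B,Z)$, the first new cell
whose block does not precede $Z$, with the halves taking the place of $B$. For
each $F$, the cursor of $B_i$ starts at the new cell that corresponds to the
cursor of $B$, or at $\bot$ if there is none. It is then advanced. This is
correct because the blocks before its starting point are outside $F$. Apart from
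forward steps, a split thus costs $O(1)$ per watched set.

Call a pair of classes $(C,C')$ a \emph{link} if $C=C'$ or $C\toe C'$. There are
at most $p+e$ links. By (F1), every cell $(T,Z)$ \emph{contains} a link, meaning
that $C\subseteq T$ and $C'\subseteq Z$, and every link is in exactly one cell.
Fix $F$. Say that a link is \emph{passed} if its cell lies before the cursor of
its list, where $\bot$ comes after all cells. Under all the updates above, a passed
link stays passed. Each forward step passes a new link, so there are at most $p+e$
steps. Similarly, charge the visit of $T\in\Pred(Z)$, when $Z$ is removed, to a
link in the cell $(T,Z)$. A class leaves $F$ at most once, so no link is charged
twice. \qed

\proofof{Lemma~\ref{l-impl}}
We use induction on the iterations. By the induction hypothesis and
Theorem~\ref{th-correct}, the PR is sound at the start of the current one.

\medskip\noindent
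\textbf{The iterations.}
The block $Z$ precedes all other blocks of $\Up(Z)$. So, for
$\ell(T)\ne\ell(Z)$, we have $\last(T,\Up(Z))=Z$ iff $Z$ is a maximal successor
block of $T$. Hence $\Vis$ is the set of visible refiners, and line~3 is an
iteration of $\Basic$.

By (J), if $(X,T)$ is closed and $T\ipe D$, then $(X,D)$ is closed and
$X\not\sqsubset D$. So closed pairs are critical. If $(X,T)\in\Ready$, then
$X\not\sqsubset T$, and $(X,D)$ is closed for each inert successor block $D\ne T$
of $T$. So these pairs are critical too, and line~6 splits a stable PR by an inert
refiner.

Suppose that $\Vis$ and $\Ready$ are empty. We claim that every critical pair
$(X,T)$ is closed. If not, let $D$ be the earliest block of $\Open(X)$ with
$T\ipe D$. Then $\first(D,\Open(X))=D$, and $X\not\sqsubset D$ by criticality. So
$(X,D)\in\Ready$, a contradiction. It now follows from (J) that there is no inert
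refiner and that $\Out=\Bad$.

Lines 10--14 delete only pairs $(X,T)$ such that $X\ipe D$ for some
$(D,T)\in\Bad$. Conversely, let $X\tle T$ be such a pair. By (F3), each block $X'$
on the path from $X$ to $D$ satisfies $X'\tle X\tle T$ before the call. So the
backward search from $(D,T)$ reaches $(X,T)$. Thus lines 8 and 9 are iterations
of $\Basic$.

\medskip\noindent
\textbf{The bits $\Fail$.}
For differently labeled states $t$ and $y$, let $\varphi(t,y)$ be the statement
that $P(t)$ has no transition into $\mu(P(y))$. Both sets only shrink, so
$\varphi(t,y)$ can change only from false to true. It does so either when $P(t)$
is split or when $\Delete$ removes a block from $\Up(P(y))$. Step~(4) of
Section~\ref{sec-split} and line~17 call $\Signal(P(t),P(y))$ at exactly these
moments. By definition, $\Fail(X,P(t))$ is the disjunction of $\varphi(t,y)$ over
the visible transitions $\rep(X)\to y$. The row of a representative is computed
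when the representative is chosen. After that, inheritance and the calls to
$\Signal$ keep it correct.

\medskip\noindent
\textbf{Invariant (J).}
A new block $X$ has no closed pairs $(X,T)$. A pair closed at line~7 satisfies (J)
by the definition of $\Ready$ and the discussion of line~5. As long as $X$ is not
split, $\rep(X)$ and $\anc(X)$ are fixed. The set
$\bigcup\{D\mid X\sqsubset D\}$ only shrinks, because $\mu(X)$ shrinks and true
statements $\varphi(t,y)$ stay true. When another block is split, its halves
inherit its membership in $\Open(X)$ and its bit $\Inside$, and each new cell of a
list $\Succ$ lies inside an old cell. So (J) is preserved. \qed

\proofof{Theorem~\ref{th-complexity}}
Line~7 runs at most $p^2$ times between two splits. So Lemma~\ref{l-impl} and
Theorem~\ref{th-correct} give termination and correctness.

\medskip\noindent
\textbf{Time Complexity.}
We bound the work outside the partition structure, initialization included. Links
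are as in the proof of Lemma~\ref{l-cursor}.
\begin{itemize}
\item[--] \emph{Watched sets.} Fewer than $2p$ blocks appear, each with two watched
sets. By Lemma~\ref{l-cursor}, these and the lists $\Succ$ and $\Pred$ cost
$O(p(p+e))$. This covers line~16, since the cursors concerned have just been moved.

\item[--] \emph{Line 5.} One execution takes time proportional to one plus the
number of inert transitions incident to $T$. Fewer than $p$ executions are
followed by a split. For a fixed $X$, the blocks $T$ removed from $\Open(X)$ at
line~7 are pairwise disjoint, so these executions cost $O(p+m_\tau)$ together. The
total is $O(p(p+m_\tau))$.

\item[--] \emph{Signals.} In $\Signal(T,Y)$, charge the visit of $X\in\Pred(Y)$ to
a link $(C,C')$ in the cell $(X,Y)$ together with a class $C''\subseteq T$. The
call occurs when $\varphi(t,y)$ becomes true for $t\in C''$ and $y\in C'$. This
happens once, so the total is $O(p(p+e))$.

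\item[--] \emph{Pruning.} At line~13, charge the visit of $X\in\Pred(D)$ to a link
$(C,C')$ in the cell $(X,D)$ together with a class $C''\subseteq T$. The pair
$(D,T)$ entered $Q$ when the blocks containing $C'$ and $C''$ ceased to be related.
This happens once, so the total is $O(p(p+e))$. Since $D\in\Pred(D)$, this also
pays for the operations on $Q$.

\item[--] \emph{New rows of $\Fail$.} For a new representative $r$ with
transitions into $d$ blocks, the row takes $O(p(1+d))$ time. Here $d$ is at most
the number of classes entered by transitions from the class of $r$. A
representative keeps its role until the end, so distinct representatives lie in
distinct classes. The values $d$ thus sum to at most $e$, and the total is
$O(p(p+e))$.

\item[--] \emph{The rest.} The remaining work takes $O(p^2)$ time initially and
$O(p)$ time per split. Note that the cursors which rest on a reused cell need no
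update of the work lists for pairs not involving a half. Such a cursor points to
$B$ or to a half of $B$, so its test in $\Vis$ or $\Ready$ fails both before and
after the reuse.
\end{itemize}
The sum is $O(p(p+e+m_\tau))$. We add $O(n+m)$ for the preprocessing, and the cost
from Lemma~\ref{l-part}. Since $n\le m$, $p\le e\le m$ and $m_\tau\le m$, we obtain
$O(pm)$ in case~(a) and $O(m\log p+p(e+m_\tau))$ in case~(b).

\medskip\noindent
\textbf{Space Complexity.}
At any time there are $O(p)$ watched sets, of $O(p)$ words each. The matrices, the
lists of blocks, the work lists and $Q$ take $O(p^2)$ words. The search at line~5
takes $O(n)$ words. By Lemma~\ref{l-part}, case~(b) uses $O(np)$ words, that is,
$O(np\log n)$ bits. Case~(a) uses $O((n+p^2)\log n)$ bits. This is
$O(p^2\log p+n\log n)$, because either $p^2\le n$ or $\log n\le2\log p$. \qed

\proofof{Corollary~\ref{cor-sim}}
Define a KS on $\Sigma\times\{0,1\}$ in which $(s,i)$ has label $(\ell(s),i)$, with
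transitions $(s,i)\to(t,1-i)$ for all $s\to t$ and $i\in\{0,1\}$. It has no inert
transition. The labels then force every matching path to have length one, so its
stuttering simulations are exactly its simulations.

A simulation $R$ on $\cK$ lifts to the simulation
$\{((s,i),(t,i))\mid(s,t)\in R,\ i\in\{0,1\}\}$. Conversely, a simulation on the new
KS projects to a simulation on $\cK$. Hence $(s,i)\le(t,j)$ iff $i=j$ and $t$
simulates $s$ in $\cK$. The new KS therefore has parameters $2n$, $2m$, $2p$, $2e$
and $m_\tau=0$, and Theorem~\ref{th-complexity}(b) applies. \qed

\end{document}
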